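\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\gpp}[2]{\langle #1 \mid #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{clly}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Free-by-cyclic embeddings and coherence of random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kielak, Kropholler and Wilkes on few-relator random groups of positive deficiency. With high probability, a random group of negative Euler characteristic is a retract of a free-by-cyclic group, with no passage to finite index. Its coherence and its $\ell^2$-Betti numbers follow. In Euler characteristic zero the group is itself free-by-cyclic with positive probability. The fibrations are found by collapsing free faces in an infinite cyclic cover.
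\end{abstract}

\section{Introduction}

A finitely presented group can be very badly behaved, but a typical one is often tame. Random groups make this precise: one fixes the numbers of generators and relators, chooses long relators at random, and asks what is then likely to be true. Here we ask whether the group is \emph{coherent}, meaning that its finitely generated subgroups are finitely presented, and whether it lies in a \emph{free-by-cyclic} group. The latter will always mean a group $F\rtimes\Z$ with $F$ free \emph{of finite rank}.

The first answers concerned a single relator. Dunfield and Thurston \cite{DT06} showed that on two generators the group is free-by-cyclic with positive probability. On three or more generators, Sapir and \v{S}pakulov\'a \cite{SS11} embedded it, with high probability, in an ascending HNN extension of a free group. Kielak, Kropholler and Wilkes \cite{KKW22} then treated every positive deficiency. Their argument combines small cancellation, the virtual specialness theorems of Wise \cite{Wise04} and Agol \cite{Agol13}, the Atiyah conjecture, Novikov homology and Kielak's virtual fibring theorem \cite{Kielak20}.

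Other routes have opened since. Theorems of Kielak--Linton \cite{KL24} and Fisher \cite{Fisher} show that these groups are virtually extensions of $\Z$ by a free group, of possibly infinite rank, as soon as their second $\ell^2$-Betti number vanishes. Donoso-Echenique and Silva \cite{DS26} compute the first $\ell^2$-Betti number for any number of relators, using spectral measures. Ta Shma \cite{TaShma26} obtains coherence from non-positive immersions. These works also give high-probability statements in deficiency one, which we do not address. As far as we know, every existing proof of the embedding theorem of \cite{KKW22} passes through virtual specialness.

Our purpose is to prove both main theorems of \cite{KKW22} without this machinery.

\begin{introthm}\label{thmA}
Let $n\geqslant 2$. With positive asymptotic probability, a random group on $n$ generators and $n-1$ relators is free-by-cyclic.
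\end{introthm}

\begin{introthm}\label{thmB}
Let $G$ be a random group on $n\geqslant 3$ generators, of deficiency $d\geqslant 2$. Then, with high probability,
\begin{itemize}
\item $b_1^{(2)}(G)=d-1$, and every other $\ell^2$-Betti number of $G$ is zero;
\item $G$ embeds, as a retract, in a free-by-cyclic group; and
\item $G$ is coherent.
\end{itemize}
\end{introthm}

The second item is stronger than its counterpart in \cite{KKW22}, where the ambient group is only virtually free-by-cyclic. This strengthening appears to be new.

Two observations shorten the proof. The first is that, in deficiency at least two, one can control the highest and the lowest points of all the relators at once, with respect to a single map to $\Z$. In that range \cite{KKW22} controls only the lowest points. The second is that, once both ends are controlled, adjoining one generator that commutes with $d$ of the old ones produces a free-by-cyclic group, for an elementary reason.

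Apart from textbook facts we quote four results: an invariance principle, the smoothness of the planar Brownian convex hull, and the coherence and $\ell^2$-acyclicity of free-by-cyclic groups. All four already underlie \cite{KKW22}, the second by way of \cite{SS11}.

Section~\ref{sec:prelim} states these results. Section~\ref{sec:tree} gives a criterion for a presentation to define a free-by-cyclic group, and Section~\ref{sec:embed} uses it to construct the embedding. Section~\ref{sec:prob} shows that random presentations satisfy the required hypothesis.

\medskip
\noindent\textbf{Attribution.}
Our star condition is the conjunction of the minimum and maximum conditions of \cite{KKW22}, for characters that kill no generator. Theorem~\ref{thm:tree} is a several-relator form of Brown's criterion \cite{Brown87}. Its proof adapts Bestvina--Brady Morse theory \cite{BB97} with links that are trees, as used in \cite{BarBra06}; related conditions on minima appear in \cite{BM23}. Inserting commutators at extreme points is an idea from \cite{DT06,SS11,KKW22}, and Proposition~\ref{prop:positive} is proved essentially as in \cite{KKW22}. Counting many insertions, with the Brownian hull supplying the sites, is due to \cite{SS11}. Linton \cite{Linton25} has shown that every finitely generated extension of $\Z$ by a free group is a retract of a free-by-cyclic group. Theorem~\ref{thm:embed} is an explicit instance of that phenomenon, proved without his theorem.

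\section{Preliminaries}\label{sec:prelim}

Fix integers $n>m\geqslant 1$, put $d=n-m$, and let $F_n$ be free on $x_1,\dots,x_n$.

\subsection{Few-relator random groups}

Let $\cR_l$ be the set of $m$-tuples $\br=(r_1,\dots,r_m)$ of cyclically reduced words of length $l$. A \emph{random group of deficiency $d$} is
\[G=\gpp{x_1,\dots,x_n}{r_1,\dots,r_m},\]
where $\br$ is uniform in $\cR_l$. An event holds \emph{with high probability} if its probability tends to $1$ as $l\to\infty$, and \emph{with positive asymptotic probability} if the lower limit of its probability is positive.

For $l\geqslant2$ there are at least $2n(2n-1)^{l-2}(2n-2)$ and at most $2n(2n-1)^{l-1}$ cyclically reduced words of length $l$. Hence
\begin{equation}\label{eq:growth}
|\cR_{l+8}|\leqslant C\,|\cR_l|,\qquad\text{where } C=2^m(2n-1)^{8m}.
\end{equation}

A word $r$ of length $l$ traces a path $f_r\colon[0,1]\to\R^n$. We let $\sqrt l\,f_r(p/l)$ be the exponent-sum vector of the prefix of length $p$, and interpolate linearly. The following is Donsker's theorem for such paths.

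\begin{theorem}[{\cite[Theorem 3.3]{SS11}}]\label{thm:donsker}
Let $r$ be a uniformly random cyclically reduced word of length $l$. As $l\to\infty$, the path $f_r$ converges in distribution, for the uniform norm, to $\sigma B$. Here $B$ is standard Brownian motion in $\R^n$ and $\sigma>0$ depends only on $n$.
\end{theorem}

The next theorem goes back to L\'evy.

\begin{theorem}[Cranston--Hsu--March \cite{CHM89}]\label{thm:hull}
For each $T>0$, the convex hull of a planar Brownian motion run up to time $T$ is almost surely bounded by a $C^1$ curve.
\end{theorem}

Recall that the \emph{Brownian bridge} $\beta(s)=B(s)-sB(1)$ is independent of $B(1)$. Its law is invariant under $s\mapsto 1-s$, and on $[0,\frac12]$ its law is absolutely continuous with respect to that of $B$. By an \emph{extreme point} of a real function we mean a point at which it attains its global maximum or its global minimum.

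\begin{clly}\label{cor:bridge}
Let $\phi,\psi$ be linearly independent linear functionals on $\R^n$. Almost surely, $\phi\circ\beta$ and $\psi\circ\beta$ have no common extreme point in $[0,1]$.
\end{clly}

\begin{proof}
The orthogonal projection of $B$ to $(\ker\phi\cap\ker\psi)^\perp$ is a planar Brownian motion. A common extreme point of $\phi\circ B$ and $\psi\circ B$ on $[0,\frac12]$ would give a point of its hull with two distinct supporting lines. By Theorem~\ref{thm:hull} this has probability zero. The same follows for $\beta$ on $[0,\frac12]$ by absolute continuity, and on $[\frac12,1]$ by time reversal. A common extreme point on $[0,1]$ would be one on the half containing it.
\end{proof}

\subsection{\texorpdfstring{$\ell^2$}{l2}-homology and free-by-cyclic groups}

Suppose that an infinite group $G$ is the fundamental group of a finite aspherical $2$-complex $X$. Then $b_i^{(2)}(G)=0$ for $i\notin\{1,2\}$, and
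\begin{equation}\label{eq:euler}
b_2^{(2)}(G)-b_1^{(2)}(G)=\chi(X).
\end{equation}
Moreover, $b_2^{(2)}(G)=0$ if and only if the universal cover $\widetilde X$ carries no non-zero square-summable cellular $2$-cycle. See \cite[Theorems 1.12 and 1.35]{Luck02}.

\begin{theorem}[{L\"uck \cite[Theorem 1.39]{Luck02}}]\label{thm:luck}
All $\ell^2$-Betti numbers of a free-by-cyclic group vanish.
\end{theorem}

\begin{theorem}[Feighn--Handel \cite{FH99}]\label{thm:FH}
Free-by-cyclic groups are coherent.
\end{theorem}

\section{Tree conditions and fibring}\label{sec:tree}

\subsection{The tree condition}

In this section $\br$ is any tuple of non-empty cyclically reduced words, of possibly different lengths.

A \emph{character} is a homomorphism $\phi\colon F_n\to\Q$. It is \emph{regular} if it is non-zero on every generator. We draw a word $r$ of length $l$ as a cycle with vertices $0,\dots,l-1$, whose edges spell $r$ starting from vertex $0$. If $\phi(r)=0$, the \emph{$\phi$-height} of vertex $p$ is the value of $\phi$ on the prefix of length $p$.

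\begin{defn}\label{def:tree}
Let $\phi$ be a regular character killing every $r_i$, and suppose that each $r_i$ has exactly one highest vertex and exactly one lowest vertex. The \emph{upper graph} $\Gamma^+$ has the generators as its vertices and one edge for each relator. The edge of $r_i$ joins the two generators that occur on either side of its highest vertex. The \emph{lower graph} $\Gamma^-$ is defined in the same way from the lowest vertices. Such a pair $(\br,\phi)$ satisfies
\begin{itemize}
\item the \emph{tree condition} if $\Gamma^+$ and $\Gamma^-$ are both trees;
\item the \emph{star condition} if, in both graphs, the edge of $r_i$ joins $x_i$ to $x_n$ for every $i$.
\end{itemize}
\end{defn}

When $m=n-1$, the star condition implies the tree condition.

\begin{theorem}\label{thm:tree}
If $(\br,\phi)$ satisfies the tree condition, then the presentation complex $X$ of $\br$ is aspherical and $\pi_1X$ is free-by-cyclic.
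\end{theorem}

\subsection{Infinite cyclic covers}

An edge of a $2$-complex is a \emph{free face} if the boundary paths of the $2$-cells cross it exactly once in total. \emph{Collapsing} it, that is, deleting the open edge and the adjacent open $2$-cell, leaves a deformation retract.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Rescale $\phi$ by a positive rational so that its image is $\Z$, and let $Y\to X$ be the associated infinite cyclic cover. It suffices to show that $Y$ is homotopy equivalent to a finite graph, since $\pi_1X=\pi_1Y\rtimes\Z$ and $X$ has the same universal cover as $Y$.

The vertex set of $Y$ is $\Z$, and the edges labelled $x$ join $k$ to $k+\phi(x)\neq k$. Call the largest vertex of a cell its \emph{top}. Each $k\in\Z$ is the top of exactly one edge for each generator, and of exactly one $2$-cell for each relator. We identify these edges and $2$-cells with the vertices and edges of $\Gamma^+$ respectively. The boundary of such a $2$-cell visits $k$ only once. It therefore crosses exactly two edges with top $k$, once each, namely its endpoints in $\Gamma^+$. A $2$-cell with smaller top crosses no edge with top $k$. Consequently:
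\begin{itemize}
\item[$(*)$] If a subcomplex $Z\subseteq Y$ has no $2$-cell with top greater than $k$, then its $2$-cells with top $k$ span a subforest of $\Gamma^+$, and every leaf of this forest is a free face of $Z$.
\end{itemize}
Taking $k$ to be the largest top of a $2$-cell, we see that any finite subcomplex containing a $2$-cell has a free face. So every finite subcomplex of $Y$ collapses to a graph.

Let $Y[a,b]$ be the finite subcomplex formed by the cells whose vertices all lie in $[a,b]$. Choose an integer $M$ such that any two vertices of any cell differ by at most $M$, and let $b-a\geqslant M$. Then $Y[a,b+1]$ is obtained from $Y[a,b]$ by adding \emph{all} the cells with top $b+1$. By $(*)$ we may collapse these, leaf by leaf, until the tree $\Gamma^+$ is reduced to one vertex. What remains is $Y[a,b]$ together with a single edge ending at the new vertex $b+1$, and we retract that edge. Thus $Y[a,b+1]$ deformation retracts to $Y[a,b]$. So does $Y[a-1,b]$, by the same argument with $\Gamma^-$.

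The complexes $Y[-j,M+j]$ exhaust $Y$, so the inclusion $Y[0,M]\hookrightarrow Y$ is a homotopy equivalence by Whitehead's theorem. Being finite, $Y[0,M]$ collapses to a finite graph.
\end{proof}

\section{Embeddings in free-by-cyclic groups}\label{sec:embed}

Under the star condition, the graphs $\Gamma^\pm$ fail to be trees only because the vertices $x_{m+1},\dots,x_{n-1}$ are isolated. We connect them using commutators.

\begin{theorem}\label{thm:embed}
Suppose that $(\br,\phi)$ satisfies the star condition, and let $G=\gpp{x_1,\dots,x_n}{r_1,\dots,r_m}$. Then
\[H=\gpp{x_1,\dots,x_n,t}{r_1,\dots,r_m,\ [t,x_{m+1}],\dots,[t,x_n]}\]
is free-by-cyclic and contains $G$ as a retract. Moreover $G$ is coherent, $b_1^{(2)}(G)=d-1$, and the other $\ell^2$-Betti numbers of $G$ vanish.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node (n) at (0,0) {$x_n$};
\node (t) at (2,0) {$t$};
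\node (a) at (-2,0.7) {$x_1$};
\node at (-2,0.1) {$\vdots$};
\node (b) at (-2,-0.7) {$x_m$};
\node (c) at (4,0.7) {$x_{m+1}$};
\node at (4,0.1) {$\vdots$};
\node (e) at (4,-0.7) {$x_{n-1}$};
\draw (a)--(n); \draw (b)--(n); \draw (n)--(t); \draw (t)--(c); \draw (t)--(e);
\end{tikzpicture}
\caption{The upper graph of the presentation of $H$, which is also its lower graph.}
\label{fig:tree}
\end{figure}

\begin{proof}
Killing $t$ gives a left inverse to the natural map $G\to H$, so $G$ is a retract of $H$.

Extend $\phi$ by $\phi(t)=1$. The vertices of $[t,x_j]=tx_jt^{-1}x_j^{-1}$ have heights $0$, $1$, $1+\phi(x_j)$ and $\phi(x_j)$. As $\phi(x_j)\neq0$, exactly one is highest and exactly one is lowest. Each lies between a $t$-edge and an $x_j$-edge. The upper and lower graphs are therefore both the tree of Figure~\ref{fig:tree}. By Theorem~\ref{thm:tree}, the group $H$ is free-by-cyclic and its presentation complex $X_H$ is aspherical. By Theorem~\ref{thm:FH}, $H$ is coherent, and hence so is its subgroup $G$.

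The presentation complex $X$ of $G$ is a $\pi_1$-injective subcomplex of $X_H$, so $\widetilde X$ embeds as a subcomplex of $\widetilde X_H$. By Theorem~\ref{thm:luck} there is no non-zero square-summable $2$-cycle on $\widetilde X_H$, and hence none on $\widetilde X$. In particular $H_2(\widetilde X)=0$, so $X$ is aspherical. The group $G$ is infinite because $\phi$ is non-zero on it. Thus $b_2^{(2)}(G)=0$, and \eqref{eq:euler} gives $b_1^{(2)}(G)=-\chi(X)=d-1$.
\end{proof}

\section{Probability}\label{sec:prob}

Let $\cS_l\subseteq\cR_l$ be the set of tuples that satisfy the star condition for some character. We estimate its size using the following operation.

Let $\br\in\cR_l$, and let $\phi$ be a regular character killing every $r_i$. For each $i$, take the letters $a\in\{x_i^{\pm1}\}$ and $b\in\{x_n^{\pm1}\}$ on which $\phi$ is positive. Insert $aba^{-1}b^{-1}$ at the first highest vertex of $r_i$, and $a^{-1}b^{-1}ab$ at the first lowest vertex. Call the resulting tuple $\tau_\phi(\br)$.

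\begin{lem}\label{lem:insert}
The tuple $\tau_\phi(\br)$ lies in $\cR_{l+8}$, has the same exponent sums as $\br$, and satisfies the star condition for $\phi$. The pair $(\tau_\phi(\br),\phi)$ determines $\br$.
\end{lem}

\begin{proof}
A highest vertex is entered by a letter with $\phi>0$ and left by a letter with $\phi<0$. The reduced word $aba^{-1}b^{-1}$ begins with a letter of the first kind and ends with one of the second, so inserting it causes no cancellation. The old vertices keep their heights. The three interior vertices of the commutator exceed the old maximum by $\phi(a)$, $\phi(a)+\phi(b)$ and $\phi(b)$. Its midpoint, which lies between $b$ and $a^{-1}$, is therefore the only highest vertex. The lowest vertex is treated symmetrically. To recover $r_i$, delete the four letters centred at the highest vertex and the four centred at the lowest.
\end{proof}

We choose our characters as functions of the exponent sums alone, so that insertion does not change them. View a character as the linear functional on $\R^n$ with coordinates $(\phi(x_1),\dots,\phi(x_n))$, and fix an integer $K\geqslant1$. Suppose that the first $m$ coordinates of $v_1,\dots,v_m\in\R^n$ form an invertible matrix. For each $k\in\{1,\dots,K\}$ there is then a unique functional of the form
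\[\phi_k=(\underbrace{*,\dots,*}_{m},\underbrace{1,\dots,1}_{d-1},k)\]
that kills every $v_i$. Call $(v_1,\dots,v_m)$ \emph{admissible} if, in addition, no coordinate of any $\phi_k$ is zero.

By Cramer's rule, admissibility is the non-vanishing of a polynomial. This polynomial is not identically zero, as the vectors $v_i=e_i-e_n$ show, where $e_1,\dots,e_n$ is the standard basis. So the admissible set is open and has full Lebesgue measure. On it the $\phi_k$ are continuous, are unchanged by rescaling the $v_i$, and are rational when the $v_i$ are.

Call $\br\in\cR_l$ admissible if its tuple of exponent-sum vectors is admissible. It then comes with regular characters $\phi_1,\dots,\phi_K$ killing every $r_i$. The relators are independent, so by Theorem~\ref{thm:donsker} the tuple $(f_{r_1}(1),\dots,f_{r_m}(1))$ converges in distribution to a non-degenerate Gaussian. Hence \emph{$\br$ is admissible with high probability}.

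\begin{prop}\label{prop:positive}
A random tuple lies in $\cS_l$ with positive asymptotic probability.
\end{prop}

\begin{proof}
Take $K=1$, and send each admissible $\br\in\cR_l$ to $\tau_{\phi_1}(\br)\in\cS_{l+8}$. The exponent sums of the image determine $\phi_1$, so this map is injective by Lemma~\ref{lem:insert}. By \eqref{eq:growth},
\[\frac{|\cS_{l+8}|}{|\cR_{l+8}|}\geqslant\frac{(1-o(1))\,|\cR_l|}{|\cR_{l+8}|}\geqslant\frac{1-o(1)}{C}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Here $m=n-1$, so every tuple in $\cS_l$ satisfies the tree condition for some character. Apply Proposition~\ref{prop:positive} and Theorem~\ref{thm:tree}.
\end{proof}

From now on let $d\geqslant2$. The last two coordinates of $\phi_k$ are then $(1,k)$, so any two of $\phi_1,\dots,\phi_K$ are linearly independent. We show that an insertion made for one of them is too small to affect the extremes of the others.

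Write $\|\phi\|$ for the largest absolute value of a coordinate of $\phi$. Call an admissible tuple $\br$ \emph{separated} if the following holds for all $i$ and all $j\neq k$: at every $\phi_j$-highest or $\phi_j$-lowest vertex of $r_i$, the $\phi_k$-height differs by more than $2\|\phi_k\|$ from both its maximum and its minimum on $r_i$.

\begin{lem}\label{lem:separated}
If $d\geqslant2$ then, for each fixed $K$, a random tuple is separated with high probability.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:donsker} and Skorokhod's representation theorem, we can realise the random tuples of all lengths on one probability space so that, almost surely, $f_{r_i}\to\sigma B_i$ uniformly for every $i$. Here $B_1,\dots,B_m$ are independent Brownian motions.

Almost surely $(B_1(1),\dots,B_m(1))$ is admissible. Let $\psi_1,\dots,\psi_K$ be its functionals. The bridge $\beta_i(s)=B_i(s)-sB_i(1)$ is independent of all the endpoints, and $\psi_k\circ B_i=\psi_k\circ\beta_i$ because $\psi_k$ kills $B_i(1)$. Conditioning on the endpoints and applying Corollary~\ref{cor:bridge}, we find that almost surely $\psi_j\circ B_i$ and $\psi_k\circ B_i$ have no common extreme point, for any $i$ and any $j\neq k$.

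Fix an outcome with all these properties. Then $\br$ is admissible for large $l$, and $\phi_k\to\psi_k$ for each $k$. Suppose that separation fails for infinitely many $l$. Along a subsequence there are fixed indices $i$ and $j\neq k$, and times $s_l\to s$, such that $s_l$ is an extreme point of $\phi_j\circ f_{r_i}$, while $\phi_k(f_{r_i}(s_l))$ is within $2\|\phi_k\|/\sqrt l$ of the maximum or minimum of $\phi_k\circ f_{r_i}$. This error tends to zero. By uniform convergence, $s$ is a common extreme point of $\psi_j\circ B_i$ and $\psi_k\circ B_i$, a contradiction.

So almost surely $\br$ is separated for all large $l$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:high}
If $d\geqslant2$, then a random tuple lies in $\cS_l$ with high probability.
\end{prop}

\begin{proof}
Fix $K$, and let $\cB_l$ be the set of separated tuples in $\cR_l\smallsetminus\cS_l$. We claim that the map
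\[\cB_l\times\{1,\dots,K\}\to\cR_{l+8},\qquad(\br,j)\mapsto\br'=\tau_{\phi_j}(\br)\]
is injective.

The exponent sums of $\br'$ determine $\phi_1,\dots,\phi_K$, and $\br'$ satisfies the star condition for $\phi_j$. Let $k\neq j$. Along an inserted commutator, the $\phi_k$-height stays within $2\|\phi_k\|$ of its value at the point of insertion. By separation, it stays strictly between the minimum and maximum $\phi_k$-heights of the original relator. Hence $r_i$ and $r_i'$ have the same $\phi_k$-highest and $\phi_k$-lowest vertices, with the same adjacent letters. Since $\br\notin\cS_l$, the tuple $\br'$ fails the star condition for $\phi_k$. Thus $\br'$ determines $j$, and then it determines $\br$ by Lemma~\ref{lem:insert}. This proves the claim.

It follows that $K|\cB_l|\leqslant|\cR_{l+8}|\leqslant C|\cR_l|$. With Lemma~\ref{lem:separated} this gives
\[\limsup_{l\to\infty}\frac{|\cR_l\smallsetminus\cS_l|}{|\cR_l|}\leqslant\frac CK.\]
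The constant $C$ does not depend on $K$, and $K$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{prop:high}, with high probability the relators of $G$ satisfy the star condition for some character. Theorem~\ref{thm:embed} then gives all three conclusions.
\end{proof}

\end{document}
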